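\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sqbox}{\hfill$\blacksquare$}

\begin{document}

\title{\Large\textbf{Characterizing the Power Logit:\\ Similarity, Doubt, and Correlated Resampling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People tend to postpone a choice when their options are similarly attractive. Gerasimou (2020) axiomatizes a logit model with an unrestricted deferral option and shows that a special case, the \textit{power logit}, predicts this effect. We characterize that special case, for every exponent and on every finite set of alternatives: it is the only model in his class in which similarity raises deferral across all sequential problems. With three or more alternatives, no finite list of polynomial axioms characterizes it. We also extend the McFadden--Yellott theorem to choice with deferral, and derive every exponent $p>1$ from finitely many correlated rounds of logit sampling. At least $\max\{p,p/(p-1)\}$ rounds are needed, and this bound is exact for two alternatives.
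\end{abstract}

\section{Introduction}

People who are free to put off a decision often do so when no option stands out, although each option would have been acceptable on its own (Tversky and Shafir, 1992; Dhar, 1997; Bhatia and Mullett, 2016). Gerasimou (2020) describes such behavior by a logit model whose outside option has a menu-dependent value. His representation theorem shows that two axioms, Positivity and the Active-Choice Luce Axiom, characterize this model.

Those axioms leave the probability of deferral essentially free at every menu. The deferral bound, the duopoly analysis and the estimation in that paper all use a much smaller class, the \textit{power logit}, where logit probabilities are raised to a power $p\geq1$. This class is not characterized there. It is derived from random errors only for $p=2$, by means of two independent rounds of sampling, and the removal of independence is left to future work. Two questions therefore arise: \textit{which behavior singles out the power logit, and which decision processes generate it?}

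We give the following answers.

\begin{enumerate}
\item[(i)] One further axiom, which mentions no parameter, turns Gerasimou's representation theorem into a characterization of the power logit. It says that deferral is weakly more likely in a sequential problem whose outcomes are more evenly balanced. No richness or continuity assumption is needed, and the parameters are identified (Theorem \ref{main}).

\item[(ii)] The new axiom involves problems of unbounded size. Something of this kind is unavoidable, because finitely many polynomial conditions cannot describe the model. Problems with at most $N$ outcomes do, however, pin it down up to an error of order $1/\log N$ (Theorem \ref{finite}).

\item[(iii)] Suppose an agent with i.i.d.\ additive errors chooses an alternative only if its lead exceeds a random margin. She satisfies Luce's axiom both in forced and in free choice if and only if her free choices follow a power logit. Menus of three alternatives suffice for this conclusion, and no regularity is imposed on the errors (Theorem \ref{margin}).

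\item[(iv)] Once its rounds may be correlated, Gerasimou's resampling process generates every real exponent. With two alternatives, the exponents that $k\geq2$ rounds can generate are exactly those in $\{1\}\cup[k/(k-1),k]$ (Theorem \ref{rounds}).
\end{enumerate}

Throughout, ``Proposition'' refers to a result in Gerasimou (2020). All proofs are in the Appendix.

\section{Theory}

\subsection{Free Choice and the Power Logit}

The set $X$ of alternatives is finite, with $|X|\geq2$, and a \textit{menu} is a non-empty subset of $X$. A \textit{free-choice model} $\rho$ assigns a probability $\rho(a,A)\geq0$ to each alternative $a$ in each menu $A$, subject to $\sum_{a\in A}\rho(a,A)\leq1$. The remainder, $\rho(o,A):=1-\sum_{a\in A}\rho(a,A)$, is the probability of deferral. If it is zero at every menu, we speak of a \textit{forced-choice model}. Gerasimou's two axioms are as follows.

\medskip
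\noindent\textbf{A1 (Positivity).}\\
\textit{$\rho(a,A)>0$ whenever $a\in A$.}

\medskip
\noindent\textbf{A2 (The Active-Choice Luce Axiom).}\\
\textit{$\rho(a,A)/\rho(b,A)=\rho(a,B)/\rho(b,B)$ whenever $a,b\in A\cap B$.}

\medskip
By his Proposition 1, they hold if and only if there are values $u(a)>0$ and $D(A)\geq0$ such that
\begin{equation}\label{general}
\rho(a,A)=\frac{u(a)}{\sum_{b\in A}u(b)+D(A)}.
\end{equation}
The model $\rho$ is a \textit{power logit} if there are values $\widehat u(a)>0$ and an exponent $p\geq1$ such that
\begin{equation}\label{power}
\rho(a,A)=\left(\frac{\widehat u(a)}{\sum_{b\in A}\widehat u(b)}\right)^p.
\end{equation}
Thus \eqref{general} has a separate deferral parameter for each of the $2^{|X|}-1$ menus, whereas \eqref{power} has one in total.

\subsection{Similarity-Driven Deferral}

A \textit{sequential problem} is a finite rooted tree in which every non-terminal node carries a menu and has one branch for each alternative in that menu. A menu may appear at several nodes, and a single menu is itself a sequential problem. The terminal nodes are the \textit{outcomes}. One may think of a questionnaire in which the next question depends on the earlier answers and is not shown in advance. The agent responds to each menu according to $\rho$, and the process ends without an outcome as soon as she defers.

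The probability $r_i(P)$ of outcome $i$ in problem $P$ is the product of the choice probabilities on the path to $i$. Given A1, we define
\[
c(P):=\sum_i r_i(P),\qquad \rho(o,P):=1-c(P),\qquad s_i(P):=\frac{r_i(P)}{c(P)}.
\]
These are the probability of completing the problem, the probability of deferring in it, and the \textit{share} of outcome $i$ among completed decisions. All are computed from $\rho$, so no data on sequential choice are required.

Number the outcomes so that $s_1(P)\geq s_2(P)\geq\cdots$. We say that $P$ is \textit{at least as balanced as} $Q$ if the two problems have the same number of outcomes and
\[
\sum_{i\leq j}s_i(P)\leq\sum_{i\leq j}s_i(Q)\qquad\text{for every }j.
\]
This is the majorization order: for every $j$, the $j$ most popular outcomes stand out weakly less in $P$ than in $Q$. For binary menus it says that the active choice in $P$ is weakly closer to a toss-up. We label the new axiom A4 because Gerasimou uses A3 for a different property.

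\medskip
\noindent\textbf{A4 (Similarity-Driven Deferral).}\\
\textit{If $P$ is at least as balanced as $Q$, then $\rho(o,P)\geq\rho(o,Q)$.}

\medskip
The axiom gives only the direction of the effect of similarity. It nevertheless determines the functional form.

\begin{thm}\label{main}
Let $\rho$ be a free-choice model.
\begin{enumerate}
\item[(i)] $\rho$ satisfies A1 and A4 if and only if there are $p\geq1$ and a forced-choice model $\sigma$ satisfying A1 such that $\rho(a,A)=\sigma(a,A)^p$ whenever $a\in A$. In that case, for every sequential problem $P$,
\begin{equation}\label{entropy}
\rho(o,P)=1-\Big(\sum_i s_i(P)^{1/p}\Big)^{-p}.
\end{equation}
\item[(ii)] $\rho$ satisfies A1, A2 and A4 if and only if it is a power logit. The exponent $p$ is unique, and $\widehat u$ is unique up to a positive multiple.
\end{enumerate}
\end{thm}

For $p>1$, formula \eqref{entropy} says that $-\log c(P)$ is $p-1$ times the R\'enyi entropy of order $1/p$ of the shares. It implies the bound $\rho(o,A)\leq1-|A|^{1-p}$ of Proposition 2, with equality exactly when all shares are equal. It also implies that deferral at $\{a,b\}$ is a strictly decreasing function of $|u(a)-u(b)|/(u(a)+u(b))$, which extends the relative-desirability effect of Proposition 3 to menus with different total values. The main content of Theorem \ref{main} is the converse: no other model of the form \eqref{general} delivers these effects in all sequential problems.

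The idea of the proof is as follows. Under A1, each menu with at least two alternatives has a unique \textit{revealed exponent} $p_A\geq1$, defined by
\begin{equation}\label{revealed}
\sum_{a\in A}\rho(a,A)^{1/p_A}=1.
\end{equation}
Indeed, $\sum_{a\in A}\rho(a,A)^q$ is continuous and strictly decreasing in $q$, equals $|A|$ at $q=0$, and is at most $1$ at $q=1$. A nearly balanced problem with $N$ outcomes that is built from $A$ is completed with probability of order $N^{1-p_A}$. If $p_A<p_B$, we can therefore build from $B$ a large problem that is less balanced than one built from $A$ and is nonetheless deferred more often.

It matters that later menus may depend on earlier choices. Let $X=\{a,b,d\}$ and $u=(1,1,2)$, and choose $D$ in \eqref{general} so that $c(A)=s_1(A)$ at every menu. Then $c(P)=s_1(P)$ in every problem that presents a fixed list of menus, so A4 holds among all such problems. But $p_{\{a,b\}}=2$, whereas the choice probabilities at $\{a,d\}$ are $2/9$ and $4/9$, whose square roots do not sum to one. Hence this model is not a power logit.

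\subsection{The Limits of Finite Axiom Systems}

It is natural to ask whether A4 can be replaced by a condition which, like A2, involves a bounded number of choice probabilities. Call a property of $\rho$ \textit{elementary} if it can be written as a finite formula made of polynomial equations and inequalities with real coefficients, logical connectives, and quantifiers over alternatives, menus and real numbers. A1, A2, regularity and representability by random utility are all elementary.

\begin{thm}\label{finite}
Let $|X|\geq3$ and $N\geq2$, and let A4$(N)$ be the restriction of A4 to problems with at most $N$ outcomes.
\begin{enumerate}
\item[(i)] Being a power logit is not an elementary property. In particular, some model satisfies A1, A2 and A4$(N)$ without being a power logit.
\item[(ii)] If $\rho$ satisfies A1, A2 and A4$(N)$, then there is a power logit $\rho^*$ such that
\[
\left|\log\frac{\rho(a,A)}{\rho^*(a,A)}\right|\leq\frac{C}{\log N}\qquad\text{whenever }a\in A.
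\]
The constant $C$ depends only on $|X|$ and on the smallest active-choice probability of $\rho$.
\end{enumerate}
\end{thm}

\section{Discrete-Choice Foundations}

We now ask which processes with random errors lead to the power logit. Each alternative $a$ has a deterministic value $v_a\in\R$. As usual in discrete choice, the distribution of the errors does not depend on the vector $v$ of these values.

\subsection{Choice with a Margin of Doubt}

In a \textit{margin model}, each alternative has an error $\epsilon_a\in\R$ and a margin $\delta_a\in[0,\infty)$. The pairs $(\epsilon_a,\delta_a)$ are independent copies of a pair $(\epsilon,\delta)$ whose joint distribution is arbitrary. The agent chooses an alternative if it leads every rival by more than its margin, and defers if there is no such alternative:
\begin{equation}\label{marginrule}
\rho_v(a,A):=\Pr\big(v_a+\epsilon_a-\delta_a>v_b+\epsilon_b\text{ for all }b\in A\setminus\{a\}\big).
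\end{equation}
When forced to choose, she disregards the margins. We write $\sigma_v$ for the resulting probabilities, which are given by \eqref{marginrule} with $\delta_a$ replaced by $0$. (Ties for first place are not credited to any alternative. They have probability zero under the conditions of part (ii) below.) Let $F(t):=\Pr(\epsilon<t)$, and let $\mathrm{Gamma}(p)$ denote the distribution with density $y^{p-1}e^{-y}/\Gamma(p)$ on $y>0$.

\begin{thm}\label{margin}
Consider a margin model with $|X|\geq3$.
\begin{enumerate}
\item[(i)] $\rho_v$ satisfies A1--A2 for every $v$ if and only if $\epsilon-\delta$ has density $\gamma e^{-\lambda t}F(t)$ for some $\gamma,\lambda>0$.
\item[(ii)] The following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma_v$ and $\rho_v$ both satisfy A1--A2 for every $v$;
\item[(b)] $\rho_v$ is a power logit for every $v$;
\item[(c)] there are $\beta>0$, $m\in\R$ and $p\geq1$ such that
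\[
e^{-\beta(\epsilon-m)}\sim\mathrm{Gamma}(1)\quad\text{and}\quad e^{-\beta(\epsilon-\delta-m)}\sim\mathrm{Gamma}(p).
\]
\end{enumerate}
In this case $\sigma_v(a,A)=e^{\beta v_a}/\sum_{b\in A}e^{\beta v_b}$ and $\rho_v(a,A)=\sigma_v(a,A)^p$. Every real $p\geq1$ arises in this way.
\end{enumerate}
Both parts remain true if A1--A2 are imposed only on menus with at most three alternatives.
\end{thm}

With $\delta=0$ we recover the theorem of McFadden (1973) and Yellott (1977) that Luce's axiom forces i.i.d.\ errors to be Gumbel. To obtain an exponent $p>1$, take independent $E\sim\mathrm{Gamma}(1)$ and $\Delta\sim\mathrm{Gamma}(p-1)$, and set
\begin{equation}\label{example}
\epsilon=-\log E,\qquad\delta=\log(1+\Delta/E).
\end{equation}
For integer $p$ this describes a race. Signals in favor of $a$ arrive at Poisson rate $e^{v_a}$, and $a$ is chosen if it collects $p$ signals before any rival collects one.

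The condition on forced choice in (a) cannot be dropped. Let $F(t)=(1+e^{-t})^{-2}$ and $\delta=\log(2+e^{-\epsilon})$. Then $1+e^{-(\epsilon-\delta)}=(1+e^{-\epsilon})^2$, so $\epsilon-\delta$ is standard logistic and has density $e^{-t}F(t)$. Hence $\rho_v$ satisfies A1--A2, although $\epsilon$ is not Gumbel.

Theorem \ref{margin} also gives a restriction across treatments. The log-odds between two alternatives in free choice must be $p$ times their log-odds in forced choice, where $p$ is the exponent that deferral reveals through \eqref{revealed}. Designs that include both treatments, such as that of Bhatia and Mullett (2016), can test this.

\subsection{Correlated Rounds of Sampling}

In Gerasimou's derivation of the case $p=2$, the agent evaluates the menu twice and chooses an alternative only if it comes first both times. We keep this decision rule and allow any dependence between rounds. A \textit{$k$-round model} is a joint distribution of errors $\epsilon^l_a$, for $a\in X$ and $l=1,\ldots,k$, such that within each round the errors are i.i.d.\ standard Gumbel. It \textit{generates the exponent $p$} if, for all $v$, $A$ and $a\in A$,
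\[
\Pr\big(v_a+\epsilon_a^l>v_b+\epsilon_b^l\text{ for all }b\in A\setminus\{a\}\text{ and all }l\big)
=\left(\frac{e^{v_a}}{\sum_{b\in A}e^{v_b}}\right)^p.
\]
Identical rounds generate $p=1$, and independent rounds generate $p=k$.

\begin{thm}\label{rounds}
Let $p>1$.
\begin{enumerate}
\item[(i)] For every finite $X$, some model with finitely many rounds generates $p$.
\item[(ii)] If a $k$-round model generates $p$, then
\begin{equation}\label{bound}
k\geq\max\Big\{p,\ \frac{p}{p-1}\Big\}.
\end{equation}
\item[(iii)] If $|X|=2$, then for every integer $k$ satisfying \eqref{bound} some $k$-round model generates $p$.
\end{enumerate}
\end{thm}

Gerasimou suggests that, for $1<p<2$, the number $p-1$ might be read as the probability of a second round. Theorem \ref{rounds} shows that this reading can only be approximate. Omitting the second round amounts to repeating the first, and two rounds generate no exponent strictly between $1$ and $2$, however they are correlated.

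In fact, the number of rounds needed grows without bound as $p$ falls to $1$. To see why, consider an alternative that wins each round with a small probability $t$. It wins $kt$ rounds on average, and it wins all of them with the negligible probability $t^p$. It must therefore win at least one round with probability at least about $kt/(k-1)$, while the power logit sets this probability at about $pt$. For the binary menus that Gerasimou estimates, the mean exponent of $1.51$ needs three rounds and the median exponent of $1.47$ needs four.

\section{Related Literature}

The closest work is Gerasimou (2020), to whom the models \eqref{general} and \eqref{power}, the axioms A1--A2 and the resampling rule are due. His Propositions 2 and 3 suggested A4. When $p$ is known in advance, as in the quadratic case on which earlier versions of that paper concentrated, a characterization is immediate: one adds $\sum_{a\in A}\rho(a,A)^{1/p}=1$ to the axioms of Luce (1959). We claim no novelty for that case. Theorem \ref{main} derives the existence of such an exponent from a monotonicity condition. Other axiomatic models with a default or with menu-dependent weights, such as Manzini and Mariotti (2014) and Kovach and Tserenjigmid (2022), concern attention and focality, and do not yield \eqref{power}.

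The strategy of magnifying a small discrepancy by compounding problems is familiar. Aubrun and Nechita (2011) use it to characterize $\ell_p$ norms, Mu, Pomatto, Strack and Tamuz (2021) to characterize mixtures of R\'enyi divergences, and Sandomirskiy, Sung, Tamuz and Wincelberg (2023) to characterize random coefficients logit. These papers use independent products, which the example in Section 2.2 shows to be insufficient for Theorem \ref{main}. The balanced trees in our proof are the coding trees of Tunstall (1967), and \eqref{revealed} is the equation of Moran (1946) for the similarity dimension.

The margin model is a random version of the semiorders of Luce (1956) and the interval orders of Fishburn (1970); see Regenwetter and Marley (2001) for the general framework. Rao and Kupper (1967) and Krishnan (1977) add a constant threshold to binary logit. Davidson (1970) instead models ties so as to preserve Luce's odds, and the binary quadratic logit is a special case of his model. Theorem \ref{margin}(i) determines when a threshold model preserves those odds. The identification step in part (ii) is the argument of Kotlarski (1967). Finally, the coupling of order statistics in the proof of Theorem \ref{rounds}(iii) is due to Rychlik (1993); see also Jaworski and Rychlik (2008).

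\section{Concluding Remarks}

Among logit models with a menu-dependent outside option, the power logit is exactly the model in which similarity raises deferral in all sequential problems. Among margin models, it is exactly the model in which Luce's axiom holds with and without the option to defer. Both statements cover every exponent $p\geq1$.

We have not determined the smallest number of sampling rounds in every case. The bound \eqref{bound} is exact when $|X|=2$ and when $p$ is an integer. In the remaining cases our construction uses a number of rounds that grows with $|X|$, and it makes the errors of different alternatives dependent across rounds. Whether either feature can be avoided remains open.

\section*{Appendix: Proofs}

\noindent\textbf{\textit{Proof of Theorem \ref{main}.}}

\textit{Necessity in (i).} Suppose $\rho=\sigma^p$. Then A1 is clear. The numbers $r_i(P)^{1/p}$ are the outcome probabilities under $\sigma$, so they sum to one. Substituting $r_i(P)=c(P)s_i(P)$ gives \eqref{entropy}. If $P$ is at least as balanced as $Q$, the majorization inequality (Marshall, Olkin and Arnold, 2011) states that $\sum_i g(s_i(P))\geq\sum_i g(s_i(Q))$ for every concave $g$. Taking $g(s)=s^{1/p}$ and using \eqref{entropy} gives A4.

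\medskip
\textit{Sufficiency in (i).} Assume A1 and A4, and let $\eta\in(0,1/2]$ be the smallest active-choice probability.

\textit{Step 1: singletons.} Consider the problems that present $\{a\}$ once and twice. Each has one outcome, so each is at least as balanced as the other. By A4, $\rho(a,\{a\})=\rho(a,\{a\})^2$. By A1, $\rho(a,\{a\})=1$.

\textit{Step 2: nearly balanced problems.} Let $|A|\geq2$. Start with the menu $A$, and repeatedly attach another copy of $A$ to a most likely outcome. Each step adds $|A|-1$ outcomes. We thus obtain a problem $T(A,J)$ with $J$ outcomes for every $J>1$ with $J\equiv1\pmod{|A|-1}$.

In each of these problems, $\min_i r_i\geq\eta\max_i r_i$. This is true at the start. If a most likely outcome has probability $z$, then the outcomes that replace it have probabilities in $[\eta z,z]$, and by induction so do all the others. Moreover, by \eqref{revealed}, every step preserves the equation $\sum_i r_i^{1/p_A}=1$, so $\min_i r_i\leq J^{-p_A}\leq\max_i r_i$. Consequently every outcome of $T(A,J)$ satisfies
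\begin{equation}\label{tree}
\eta J^{-p_A}\leq r_i\leq\frac{J^{-p_A}}{\eta},\qquad
\frac{\eta}{J}\leq s_i\leq\frac1{\eta J}.
\end{equation}

\textit{Step 3: comparing two menus.} Let $|A|,|B|\geq2$. Choose integers $K$ and $M$, both congruent to $1$ modulo $(|A|-1)(|B|-1)$, such that
\begin{equation}\label{KM}
K\geq\eta^{-2},\qquad M-1\geq2\eta^{-3}.
\end{equation}
Put $L:=KM$ and $J:=L+M-1$. These satisfy the same congruence, and $L\leq J\leq2L$. Let $P:=T(A,J)$. Let $Q$ be obtained by attaching $T(B,L)$ to one outcome of $T(B,M)$. Both $P$ and $Q$ have $J$ outcomes.

Let $z$ be the largest outcome probability in $T(B,M)$. Then
\[
(M-1)\eta z\leq c(Q)\leq Mz.
\]
Each of the $M-1$ outcomes that $Q$ retains from $T(B,M)$ has probability at least $\eta z$. Its share in $Q$ is therefore at least
\[
\frac\eta M\geq\frac1{\eta KM}\geq\frac1{\eta J}.
\]
Each of the other $L$ outcomes has probability at most $z/(\eta L)$, by \eqref{tree} and $p_B\geq1$. Its share is therefore at most
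\[
\frac1{\eta^2L(M-1)}\leq\frac{\eta}{2L}\leq\frac\eta J.
\]
Comparing with \eqref{tree}, the differences $s_i(Q)-s_i(P)$ are non-negative for $i\leq M-1$ and non-positive for $i\geq M$. They sum to zero, so all their partial sums are non-negative. Hence $P$ is at least as balanced as $Q$, and A4 gives $c(P)\leq c(Q)$. Using \eqref{tree} and $p_A\geq1$,
\[
\eta(2KM)^{1-p_A}\leq\eta J^{1-p_A}\leq c(P)\leq c(Q)\leq Mz\leq\frac{M^{1-p_B}}\eta.
\]
That is,
\begin{equation}\label{gap}
M^{p_B-p_A}\leq\eta^{-2}(2K)^{p_A-1}.
\end{equation}
Letting $M\to\infty$ with $K$ fixed gives $p_B\leq p_A$. By symmetry, all revealed exponents equal a single number $p\geq1$. By Step 1 and \eqref{revealed}, $\sigma:=\rho^{1/p}$ is a forced-choice model, and it satisfies A1.

\medskip
\textit{Part (ii).} A power logit satisfies A2 by inspection, and A1 and A4 by (i). Conversely, assume the three axioms and write $\rho=\sigma^p$ as in (i). Put $\widehat u(a):=\sigma(a,X)$. By A2, $\sigma(a,A)/\sigma(b,A)=\widehat u(a)/\widehat u(b)$ for $a,b\in A$. Since $\sigma(\cdot,A)$ sums to one, \eqref{power} follows. In any representation \eqref{power} we have $p=p_X$ and $\widehat u(a)/\widehat u(b)=(\rho(a,X)/\rho(b,X))^{1/p}$, which proves uniqueness. \sqbox

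\bigskip
\noindent\textbf{\textit{Proof of Theorem \ref{finite}.}}

\textit{Part (i).} We use the Tarski--Seidenberg theorem (Bochnak, Coste and Roy, 1998): a subset of Euclidean space defined by a finite formula of polynomial equations and inequalities with real quantifiers can also be defined by such a formula without quantifiers. Quantifiers over alternatives and menus are just finite conjunctions and disjunctions.

Suppose that being a power logit is elementary, and fix distinct $a,b,d\in X$. Consider the pairs $(\rho(a,\{a,b\}),\rho(a,\{a,b,d\}))$ that arise from power logits in which all alternatives are equally likely at $X$. They form the curve
\[
\mathcal C=\{(2^{-p},3^{-p}):p\geq1\},
\]
which is thus defined by a quantifier-free formula. If none of the non-zero polynomials in this formula vanished at some point of $\mathcal C$, then $\mathcal C$ would contain a neighborhood of that point, which is false. So their product, a non-zero polynomial $\sum c_{ij}x^iy^j$, vanishes on $\mathcal C$:
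\[
\sum c_{ij}(2^i3^j)^{-p}=0\qquad\text{for all }p\geq1.
\]
The integers $2^i3^j$ are distinct. As $p\to\infty$, the term with the smallest of them among those with $c_{ij}\neq0$ dominates all others. This is a contradiction.

For the second claim, note that under A1 the restriction of A4 to one-outcome problems says exactly that $\rho(a,\{a\})=1$ for all $a$. Given this, singleton menus can be removed from any problem with two or more outcomes without changing its outcome probabilities. Only finitely many problems without singleton menus have at most $N$ outcomes, and A4 is elementary for each pair of them. So the conjunction of A1, A2 and A4$(N)$ is elementary. It holds for all power logits by Theorem \ref{main}, and must therefore hold for some other model as well.

\medskip
\textit{Part (ii).} Let $n:=|X|$, and let $\eta$ be as in the previous proof. Step 1 of that proof still applies. By \eqref{revealed}, $2\eta^{1/p_A}\leq1$, so $1\leq p_A\leq\log_2(1/\eta)$.

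In Step 3 we can take $K\leq\eta^{-2}+n^2$. If $N$ exceeds a threshold that depends only on $n$ and $\eta$, we can also choose $M$ satisfying the congruence and \eqref{KM} with $\sqrt N\leq M\leq N/(2K)$. Then $J\leq N$, so A4$(N)$ yields \eqref{gap}. Taking logarithms gives $p_B-p_A\leq C_1/\log N$, where $C_1$ depends only on $n$ and $\eta$. Since the revealed exponents are bounded, enlarging $C_1$ makes this true for all $N\geq2$.

Take $u$ from \eqref{general}, and put $V(A,q):=(\sum_{b\in A}u(b)^{1/q})^q$. By \eqref{revealed}, $\rho(a,A)=u(a)/V(A,p_A)$ when $|A|\geq2$. Let $p$ be the smallest revealed exponent, and define the power logit $\rho^*(a,A):=u(a)/V(A,p)$. It agrees with $\rho$ on singletons. Subadditivity of $x\mapsto x^{p/p_A}$ and the power-mean inequality give, respectively,
\[
V(A,p)\leq V(A,p_A)\leq|A|^{p_A-p}\,V(A,p).
\]
The claim follows with $C=C_1\log n$. \sqbox

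\bigskip
\noindent\textbf{\textit{Proof of Theorem \ref{margin}.}}

Put $\ell:=\epsilon-\delta$. Let $G$ be the distribution of $\ell$, and $G_x$ that of $\ell+x$. By independence across alternatives,
\begin{equation}\label{integral}
\rho_v(a,A)=\int\prod_{b\in A\setminus\{a\}}F(t-v_b)\,G_{v_a}(dt).
\end{equation}

\textit{Part (i).} If $G$ has the stated density, then \eqref{integral} becomes
\begin{equation}\label{symmetric}
\rho_v(a,A)=e^{\lambda v_a}\int\gamma e^{-\lambda t}\prod_{b\in A}F(t-v_b)\,dt.
\end{equation}
The integral is positive and is the same for all $a\in A$, so A1--A2 hold on all menus. Conversely, assume that A1--A2 hold for every $v$ on menus with at most three alternatives.

\textit{Step 1: the odds are exponential.} Let $\pi(x):=\E F(\ell+x)$, which equals $\rho_v(a,\{a,b\})$ when $v_a-v_b=x$. This function is positive by A1, is non-decreasing, and has limits $0$ and $1$ at $-\infty$ and $+\infty$. Hence $\omega(x):=\pi(x)/\pi(-x)$ is positive, non-decreasing and unbounded. Applying A2 to $\{a,b,d\}$ and its binary submenus, with $v_a-v_b=x$ and $v_b-v_d=y$, gives $\omega(x+y)=\omega(x)\omega(y)$. A monotone additive function is linear, so $\omega(x)=e^{\lambda x}$ for some $\lambda>0$.

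Fix $t_0$ with $F(t_0)>0$. For all $x$,
\[
F(t_0)\Pr(\ell\geq x+t_0)\leq\pi(-x)=e^{-\lambda x}\pi(x)\leq e^{-\lambda x}.
\]
Therefore $\E e^{\alpha\ell}<\infty$ for $0\leq\alpha<\lambda$.

\textit{Step 2: an identity between measures.} Fix $x$, and define the finite signed measure
\[
\nu(dt):=F(t)\,G_x(dt)-e^{\lambda x}F(t-x)\,G(dt).
\]
Take $(v_a,v_b,v_d)=(x,0,y)$. By A2, $\rho_v(a,\{a,b,d\})=e^{\lambda x}\rho_v(b,\{a,b,d\})$. By \eqref{integral}, this says that
\[
\int F(t-y)\,\nu(dt)=0\qquad\text{for all }y.
\]
Since $F(t-y)=\Pr(t-\epsilon>y)$, the convolution of $\nu$ with the distribution of $-\epsilon$ vanishes on every half-line $(y,\infty)$. It is therefore the zero measure.

Let $\Phi(z):=\int e^{zt}\nu(dt)$. Taking Fourier transforms, $\Phi(i\xi)\,\E e^{-i\xi\epsilon}=0$ for all real $\xi$. The second factor is non-zero near $\xi=0$, so $\Phi$ vanishes on a segment of the imaginary axis. By Step 1, $\Phi$ is continuous on the strip $0\leq\operatorname{Re}z<\lambda$ and holomorphic in its interior. By the Schwarz reflection principle it extends holomorphically across that segment, and by the identity theorem it vanishes in the interior of the strip. By continuity it vanishes on the whole imaginary axis. Hence $\nu=0$. Thus, for every $x$,
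\begin{equation}\label{measures}
F(t)\,G_x(dt)=e^{\lambda x}F(t-x)\,G(dt).
\end{equation}

\textit{Step 3: the density.} Let $\mu(dt):=e^{-\lambda t}F(t)\,dt$, and let $S,S'$ be Borel sets. Integrate the function $t\mapsto e^{-\lambda t}\mathbf 1_S(t)\mathbf 1_{S'}(t-x)$ against both sides of \eqref{measures}, and then integrate over $x\in\R$. By Tonelli's theorem, the two sides become
\begin{align*}
\iint e^{-\lambda(s+x)}F(s+x)\mathbf 1_S(s+x)\mathbf 1_{S'}(s)\,dx\,G(ds)&=\mu(S)G(S'),\\
\iint e^{-\lambda(t-x)}F(t-x)\mathbf 1_{S'}(t-x)\mathbf 1_S(t)\,dx\,G(dt)&=\mu(S')G(S).
\end{align*}
Take for $S'$ a bounded interval so large that $G(S')>0$ and $\mu(S')>0$. Then $\mu(S')$ is finite, and $G=\gamma\mu$ with $\gamma=G(S')/\mu(S')$. This proves (i).

\medskip
\textit{Part (ii), (a) implies (c).} Apply (i) to the model with zero margins. It shows that $\epsilon$ has density $\gamma'e^{-\beta t}F(t)$ for some $\gamma',\beta>0$. So $F$ is continuous, hence continuously differentiable, and $F'=\gamma'e^{-\beta t}F$. Together with $F(\infty)=1$, this gives $F(t)=\exp(-e^{-\beta(t-m)})$ for some $m$. Thus $E:=e^{-\beta(\epsilon-m)}$ is $\mathrm{Gamma}(1)$.

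Now apply (i) to $\rho_v$. After the substitution $y=e^{-\beta(t-m)}$, we find that $Y:=e^{-\beta(\ell-m)}$ has density proportional to $y^{p-1}e^{-y}$, where $p:=\lambda/\beta$. Since $\delta\geq0$, we have $Y\geq E$, and so $p=\E Y\geq\E E=1$. Only menus with at most three alternatives were used.

\medskip
\textit{(c) implies (a) and (b).} Let $w\in\R^X_{++}$. If $Y_a\sim\mathrm{Gamma}(p)$ and $E_b\sim\mathrm{Gamma}(1)$, $b\neq a$, are independent, then the Laplace transform of the gamma distribution gives
\begin{equation}\label{laplace}
\Pr\Big(\frac{Y_a}{E_b}<\frac{w_a}{w_b}\text{ for all }b\in A\setminus\{a\}\Big)
=\E\exp\Big(-Y_a\sum_{b\in A\setminus\{a\}}\frac{w_b}{w_a}\Big)
=\Big(\frac{w_a}{\sum_{b\in A}w_b}\Big)^p.
\end{equation}
With $w_a=e^{\beta v_a}$, $Y_a=e^{-\beta(\epsilon_a-\delta_a-m)}$ and $E_b=e^{-\beta(\epsilon_b-m)}$, the event on the left is the one in \eqref{marginrule}. This gives the formula for $\rho_v$, and the same calculation with $p=1$ gives the formula for $\sigma_v$. The pair \eqref{example} satisfies (c) with $\beta=1$ and $m=0$, because $E+\Delta\sim\mathrm{Gamma}(p)$. Taking $\delta=0$ instead gives $p=1$.

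\medskip
\textit{(b) implies (c).} The exponent of $\rho_v$ is the revealed exponent of any binary menu, so it is determined by any two coordinates of $v$. As $|X|\geq3$, changing one coordinate leaves it unchanged. It is therefore a constant $p$. By (i) and \eqref{symmetric}, the odds of $a$ against $b$ are $e^{\lambda(v_a-v_b)}$, so $\widehat u(a)$ is proportional to $e^{\beta v_a}$ with $\beta:=\lambda/p$. Hence, for all $v$, $\rho_v$ coincides with the model given by a pair $(\epsilon^*,\delta^*)$ that satisfies (c) with these $\beta$ and $p$ and with $m=0$. Put $\ell^*:=\epsilon^*-\delta^*$.

As $v$ varies, $\rho_v(a,\{a,b,d\})$ determines the joint distribution of $(\epsilon_b-\ell_a,\epsilon_d-\ell_a)$, where $\ell_a:=\epsilon_a-\delta_a$. This distribution is thus the same in the two models. The characteristic functions of $\epsilon^*$ and $\ell^*$ are $\Gamma(1-i\xi/\beta)$ and $\Gamma(p-i\xi/\beta)/\Gamma(p)$, which never vanish. So the ratios
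\[
f(\xi):=\frac{\E e^{i\xi\epsilon}}{\E e^{i\xi\epsilon^*}},\qquad
g(\xi):=\frac{\E e^{i\xi\ell}}{\E e^{i\xi\ell^*}}
\]
are continuous and satisfy $f(\xi)f(\zeta)g(-\xi-\zeta)=1$. Setting $\zeta=0$ gives $g(-\xi)=1/f(\xi)$, and hence $f(\xi+\zeta)=f(\xi)f(\zeta)$. Since also $f(-\xi)=\overline{f(\xi)}$, we obtain $f(\xi)=g(\xi)=e^{im\xi}$ for some real $m$. So $\epsilon-m$ and $\ell-m$ are distributed as $\epsilon^*$ and $\ell^*$, which is (c). \sqbox

\bigskip
\noindent\textbf{\textit{Proof of Theorem \ref{rounds}.}}

Write $w_a:=e^{v_a}$ and $E_a^l:=e^{-\epsilon^l_a}$. The errors of a round are i.i.d.\ standard Gumbel exactly when its $E^l_a$ are i.i.d.\ $\mathrm{Gamma}(1)$. Alternative $a$ beats $b$ in round $l$ exactly when $E^l_a/E^l_b<w_a/w_b$. We use the standard fact that the sum of independent gamma variables with a common scale is independent of the vector of their proportions.

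\medskip
\textit{Part (i).} Let $n:=|X|$. Take independent $E_b\sim\mathrm{Gamma}(1)$ and $\Delta_b\sim\mathrm{Gamma}(p-1)$ for $b\in X$, and put $Y_b:=E_b+\Delta_b$ and $S:=\sum_bE_b$. By \eqref{laplace}, it suffices to construct finitely many rounds such that
\begin{equation}\label{target}
\max_l\frac{E^l_a}{E^l_b}=\frac{Y_a}{E_b}\qquad\text{for all }a\neq b.
\end{equation}
Let $W$ be the event that $\min_b\Delta_b\geq S$, and let $q:=\Pr(W)>0$. On $W$ we have $Y_b\geq2E_b$ for all $b$.

\textit{Step 1: a bounded correction.} Fix $a$, and put
\[
R:=\sum_{b\neq a}E_b,\qquad x:=E_a/R,\qquad\theta:=(E_b/R)_{b\neq a}.
\]
The variables $x$, $\theta$, $S$ and $(\Delta_b)_{b\in X}$ are mutually independent. The densities of $x$ and $Y_a/R$ on $t>0$ are, respectively,
\[
f(t)=\frac{n-1}{(1+t)^n},\qquad g(t)=C\Big(\frac t{1+t}\Big)^{p-1}f(t),\qquad\text{where }C:=\frac{\Gamma(n+p-1)}{\Gamma(n)\Gamma(p)}.
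\]
Since $g\leq Cf$ and both are densities, $C\geq1$ and $|f-g|\leq Cf$. Fix an integer $K\geq1+3C/q$, and define
\[
\widetilde f:=f+\frac{f-g}{(K-1)q}.
\]
This is a density, and $\frac23f\leq\widetilde f\leq\frac43f$. Let $H$ and $\widetilde H$ be the distribution functions of $f$ and $\widetilde f$, and let $\psi:=\widetilde H^{-1}\circ H$. Then $\psi(x)$ has density $\widetilde f$.

We claim that $t/2\leq\psi(t)\leq2t$. Put $O:=H/(1-H)$ and $\widetilde O:=\widetilde H/(1-\widetilde H)$. The bounds on $\widetilde f$ give $O/2\leq\widetilde O\leq2O$. The function $O(t)=(1+t)^{n-1}-1$ is convex and vanishes at zero, so $O(2t)\geq2O(t)$. Hence
\[
\widetilde O(t/2)\leq2O(t/2)\leq O(t)\leq\tfrac12O(2t)\leq\widetilde O(2t).
\]
The claim follows because $\widetilde O$ is strictly increasing and $\widetilde O(\psi(t))=O(t)$.

\textit{Step 2: the rounds.} Let $I$ be uniform on $\{1,\ldots,K\}$ and let $S'\sim\mathrm{Gamma}(n)$, independent of each other and of everything else. There will be $nK$ rounds, indexed by pairs $(a,i)$ with $a\in X$ and $i\leq K$. With $R$, $x$ and $\theta$ defined from $a$ as above, let $Z^{a,i}$ be the vector with $Z^{a,i}_b:=E_b$ for $b\neq a$ and
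\[
Z^{a,i}_a:=
\begin{cases}
Y_a&\text{if }I=i,\\
R\,\psi(x)&\text{if }I\neq i\text{ and }W\text{ occurs},\\
E_a&\text{otherwise}.
\end{cases}
\]
The ratio $Z^{a,i}_a/R$ is a function of $x$, $S$, $(\Delta_b)_b$ and $I$, so it is independent of $\theta$. Since $W$ is independent of $x$, its density is
\[
\frac1Kg+\frac{K-1}K\big(q\widetilde f+(1-q)f\big)=\frac1Kg+\frac{K-1}Kf+\frac1K(f-g)=f.
\]
Thus $(Z_a^{a,i}/R,\theta)$ is distributed as $(x,\theta)$, and so $Z^{a,i}/\sum_bZ^{a,i}_b$ is distributed as $(E_b/S)_{b\in X}$. It follows that the vector
\[
E^{a,i}:=S'\,\frac{Z^{a,i}}{\sum_bZ_b^{a,i}}
\]
has i.i.d.\ $\mathrm{Gamma}(1)$ coordinates. These vectors define an $nK$-round model, which does not depend on $v$.

\textit{Step 3: verification.} Every $Z^{a,i}$ has a positive multiple in the box $\prod_b[E_b,Y_b]$. In the first and third cases of its definition, $Z^{a,i}$ itself is in the box. In the second case, $Z_a^{a,i}=\tau E_a$ with $1/2\leq\tau\leq2$ by Step 1, and $Y_b\geq2E_b$ for all $b$. Then $Z^{a,i}$ is in the box if $\tau\geq1$, and $Z^{a,i}/\tau$ is in the box if $\tau<1$. Consequently $E^l_a/E^l_b\leq Y_a/E_b$ in every round $l$ and for all $a\neq b$. Equality holds in round $(a,I)$. This proves \eqref{target}.

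\medskip
\textit{Part (ii).} Let $\varphi(t):=t-t^p$. Consider a menu $\{a,b\}$, put $t:=w_a/(w_a+w_b)$, and let $J$ be the number of rounds that $a$ wins. Ties have probability zero, so $\E J=kt$, $\Pr(J=k)=t^p$ and $\Pr(J=0)=(1-t)^p$. Since $\E J\geq k\Pr(J=k)+\Pr(0<J<k)$,
\[
kt\geq kt^p+1-t^p-(1-t)^p.
\]
As $v$ is arbitrary, this is equivalent to
\begin{equation}\label{phi}
(k-1)\varphi(t)\geq\varphi(1-t)\qquad\text{for all }t\in(0,1).
\end{equation}
The ratio $\varphi(1-t)/\varphi(t)$ tends to $p-1$ as $t\to0$ and to $1/(p-1)$ as $t\to1$. Hence $k-1\geq\max\{p-1,1/(p-1)\}$, which is \eqref{bound}.

\medskip
\textit{Part (iii).} Let $X=\{a,b\}$ and assume \eqref{bound}. If $k=2$, then $p=2$ and independent rounds suffice. So let $k\geq3$.

We first show that \eqref{phi} holds. The function $h(t):=(p-1)\varphi(t)-\varphi(1-t)$ is continuously differentiable on $[0,1]$ and satisfies $h(0)=h'(0)=h(1)=0$. On $(0,1)$,
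\[
h''(t)=p(p-1)\big[(1-t)^{p-2}-(p-1)t^{p-2}\big].
\]
If $p=2$, then $h=0$. If $p>2$, then $h$ is first convex and then concave. It is non-negative on the convex part because $h(0)=h'(0)=0$, and on the concave part because it is non-negative at both ends. So $\varphi(1-t)\leq(p-1)\varphi(t)$ for $p\geq2$. If $p<2$, the same argument applies to $-h$, so $h\leq0$. Replacing $t$ by $1-t$ then gives $\varphi(1-t)\leq\varphi(t)/(p-1)$. In each case \eqref{bound} implies \eqref{phi}.

Next define, on $[0,1]$,
\[
H_1(t):=1-(1-t)^p,\qquad H_k(t):=t^p,\qquad H_j(t):=\frac{kt-H_1(t)-H_k(t)}{k-2}\quad(1<j<k).
\]
All these functions are continuous, equal $0$ at $0$, and equal $1$ at $1$. For $1<j<k$,
\[
(k-2)H_j'(t)=k-p\big[t^{p-1}+(1-t)^{p-1}\big].
\]
If $p\geq2$, the bracket is at most $1$, and $p\leq k$. If $p<2$, the bracket is at most $2^{2-p}\leq3-p$, and $p(3-p)\leq9/4<k$. So every $H_j$ is a distribution function. Furthermore, by \eqref{phi}, for $1<j<k$,
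\[
H_1(t)-H_j(t)=\frac{(k-1)\varphi(1-t)-\varphi(t)}{k-2}\geq0,\qquad
H_j(t)-H_k(t)=\frac{(k-1)\varphi(t)-\varphi(1-t)}{k-2}\geq0.
\]

Let $U$ be uniform on $(0,1)$, and let $V_j:=\inf\{t:H_j(t)\geq U\}$. Then $V_j$ has distribution function $H_j$, and $V_1\leq\cdots\leq V_k$. Let $(U_1,\ldots,U_k)$ be obtained by arranging $V_1,\ldots,V_k$ in an independent, uniformly random order. Each $U_l$ is uniform on $(0,1)$, because $\frac1k\sum_jH_j(t)=t$.

Finally, take an independent $S'\sim\mathrm{Gamma}(2)$, and set $E^l_a:=S'U_l$ and $E^l_b:=S'(1-U_l)$. Within each round these are i.i.d.\ $\mathrm{Gamma}(1)$. With $t=w_a/(w_a+w_b)$, alternative $a$ wins round $l$ exactly when $U_l<t$. So $a$ wins all rounds with probability $\Pr(V_k<t)=t^p$, and $b$ wins all rounds with probability $\Pr(V_1>t)=(1-t)^p$. The model therefore generates $p$. \sqbox

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
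\setlength{\parskip}{4pt}

Aubrun, G. and I. Nechita (2011). The multiplicative property characterizes $\ell_p$ and $L_p$ norms. \textit{Confluentes Mathematici} 3, 637--647.

Bhatia, S. and T. L. Mullett (2016). The dynamics of deferred decision. \textit{Cognitive Psychology} 86, 112--151.

Bochnak, J., M. Coste and M.-F. Roy (1998). \textit{Real Algebraic Geometry}. Springer.

Davidson, R. R. (1970). On extending the Bradley--Terry model to accommodate ties in paired comparison experiments. \textit{Journal of the American Statistical Association} 65, 317--328.

Dhar, R. (1997). Consumer preference for a no-choice option. \textit{Journal of Consumer Research} 24, 215--231.

Fishburn, P. C. (1970). Intransitive indifference with unequal indifference intervals. \textit{Journal of Mathematical Psychology} 7, 144--149.

Gerasimou, G. (2020). Decision conflict, power logit, and the deferral outside option. arXiv:2008.04229. Result numbers refer to the revised version with this title.

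Jaworski, P. and T. Rychlik (2008). On distributions of order statistics for absolutely continuous copulas with applications to reliability. \textit{Kybernetika} 44, 757--776.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \textit{Pacific Journal of Mathematics} 20, 69--76.

Kovach, M. and G. Tserenjigmid (2022). The focal Luce model. \textit{American Economic Journal: Microeconomics} 14, 378--413.

Krishnan, K. S. (1977). Incorporating thresholds of indifference in probabilistic choice models. \textit{Management Science} 23, 1224--1233.

Luce, R. D. (1956). Semiorders and a theory of utility discrimination. \textit{Econometrica} 24, 178--191.

Luce, R. D. (1959). \textit{Individual Choice Behavior}. Wiley.

Manzini, P. and M. Mariotti (2014). Stochastic choice and consideration sets. \textit{Econometrica} 82, 1153--1176.

Marshall, A. W., I. Olkin and B. C. Arnold (2011). \textit{Inequalities: Theory of Majorization and Its Applications}, 2nd edition. Springer.

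McFadden, D. (1973). Conditional logit analysis of qualitative choice behavior. In P. Zarembka (ed.), \textit{Frontiers in Econometrics}. Academic Press.

Moran, P. A. P. (1946). Additive functions of intervals and Hausdorff measure. \textit{Proceedings of the Cambridge Philosophical Society} 42, 15--23.

Mu, X., L. Pomatto, P. Strack and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \textit{Econometrica} 89, 475--506.

Rao, P. V. and L. L. Kupper (1967). Ties in paired-comparison experiments: A generalization of the Bradley--Terry model. \textit{Journal of the American Statistical Association} 62, 194--204.

Regenwetter, M. and A. A. J. Marley (2001). Random relations, random utilities, and random functions. \textit{Journal of Mathematical Psychology} 45, 864--912.

Rychlik, T. (1993). Bounds for expectation of L-estimates for dependent samples. \textit{Statistics} 24, 1--7.

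Sandomirskiy, F., P. H. Sung, O. Tamuz and B. Wincelberg (2023). A separability foundation for random coefficients logit. arXiv:2312.04827, revised version.

Tunstall, B. P. (1967). \textit{Synthesis of Noiseless Compression Codes}. PhD thesis, Georgia Institute of Technology.

Tversky, A. and E. Shafir (1992). Choice under conflict: The dynamics of deferred decision. \textit{Psychological Science} 3, 358--361.

Yellott, J. I. (1977). The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution. \textit{Journal of Mathematical Psychology} 15, 109--144.

\endgroup
\end{document}
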